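\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tX}{\widetilde{X}}
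\newcommand{\id}{\mathrm{id}}
\newcommand{\Dsg}{D_{\mathrm{sg}}}
\DeclareMathOperator{\Dsing}{DSing}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\DGCat}{DGCat}

\title[Singularity categories of normal crossings varieties]{Singularity categories of normal crossings varieties, descent, and finite neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a normal crossings variety $X$ of dimension $d$, we show that its singularity category is determined by the singular locus together with the $d$-fold thickening of the preimage of that locus in the normalization. No ambient variety and no condition on the singular locus are required, and in characteristic zero the multiplicity $d$ is optimal for every $d\geq 2$. When the singular locus is toric, we present the category as a homotopy limit of categories of matrix factorizations of monomials, along explicit monomial functors. This extends to all dimensions a theorem of Pascaleff and Sibilla on surfaces with graph-like singular locus. The key technique is an obstruction theory for kernels in which each power of the conductor kills one homotopy group.
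\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $X$ be a normal crossings variety of dimension $d\geq 2$ over an algebraically closed field $k$. By this we mean a separated scheme of finite type that is \'etale locally isomorphic to a union of coordinate hyperplanes in $\bA^{d+1}$. We study the $k$-linear DG category $\Dsing(X)$, the idempotent completion of
\begin{equation}
  \Dsg(X)=\Coh(X)/\Perf(X).
\end{equation}
Write $D$ for the reduced singular locus, $\tX$ for the normalization, and $\tD\subset\tX$ for the preimage of $D$. Thus $\tD$ is a normal crossings divisor in a smooth variety. The sheaf $L=\mathcal{E}xt^{1}(\Omega_{X},\cO_{X})$ is a line bundle on $D$. If $X$ is a divisor in a smooth variety $Y$, then $L=\cO_{Y}(X)|_{D}$.

Orlov \cite{Orl11} proved that $\Dsing(X)$ depends only on the formal completion of $X$ along $D$. Pascaleff and Sibilla found a much more economical description when $X$ is a surface with \emph{graph-like} singular locus, that is, when $D$ is a trivalent configuration of affine and projective lines. They show \cite[Theorem 1.1]{PS22} that $\Dsing(X)$ is a homotopy limit of copies of $\MF(\bA^{3},xyz)$, glued along copies of $\Perf(k[x^{\pm1},u^{\pm1}])$, $\deg u=2$. The gluing is twisted by automorphisms $u\mapsto x^{n}u$ that record the degrees of $L$. (They state this for a divisor in a threefold and treat abstract surfaces in their Section 4. The untwisted case is in \cite{PS21}.) Their theorem raises two questions.
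\begin{enumerate}
\item For a general normal crossings variety, how much of the formal neighborhood of $D$ is needed to glue $\Dsing(X)$ from its local pieces?
\item For the higher-dimensional analog of a graph-like singular locus, are the gluing functors still monomial?
\end{enumerate}

Our first result answers the first question. An \emph{isomorphism of order $m$} between $X$ and $X'$ consists of isomorphisms of schemes $m\tD\cong m\tD'$ and $D\cong D'$ compatible with the maps $\tD\to D$ and $\tD'\to D'$. Here $m\tD\subset\tX$ is the $m$-th multiple of the divisor $\tD$.

\begin{theorem}
  \label{thm:main}
  Let $d\geq2$.
  \begin{enumerate}
  \item If two normal crossings varieties $X$ and $X'$ of dimension $d$ admit an isomorphism of order $d$, then $\Dsing(X)\simeq\Dsing(X')$. The equivalence comes from an equivalence of sheaves of categories on $D\cong D'$.
  \item Suppose $k$ has characteristic zero. There are normal crossings varieties $X$ and $X'$ of dimension $d$ that admit an isomorphism of order $d-1$ and have $\Dsing(X)\not\simeq\Dsing(X')$. Each is a union of two smooth divisors in a smooth quasi-projective variety.
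  \end{enumerate}
\end{theorem}

\subsection{From graph-like to toric}
To answer the second question we need some definitions. For $2\leq r\leq d+1$ put
\begin{equation}
  Y_{r}=\bA^{r}\times\bG_{m}^{d+1-r},\qquad W_{r}=x_{1}\cdots x_{r},\qquad X_{r}=W_{r}^{-1}(0)\subset Y_{r}.
\end{equation}
A \emph{monomial map} is an open immersion $\mu:Y_{s}\to Y_{r}$ with $\mu^{-1}(X_{r})=X_{s}$ whose components are scalar multiples of Laurent monomials. Then $\mu^{*}W_{r}=\lambda W_{s}$ for an invertible monomial $\lambda$. Pullback of singularity categories along $\mu$ is the functor $\MF(Y_{r},W_{r})\to\MF(Y_{s},W_{s})$ that pulls back factorizations and sends the periodicity element $u$ to $\lambda^{-1}u$.

A \emph{stratum} $\sigma$ is a connected component of the locus where $X$ has exactly $r=r(\sigma)\geq2$ branches. A \emph{vertex} is a stratum of dimension zero. Let $J(X)$ be the poset of strata, with $\sigma\leq\rho$ when $\sigma\subset\overline{\rho}$, and let $D_{\sigma}=\bigcup_{\rho\geq\sigma}\rho$ be the open star of $\sigma$. We say that $X$ has \emph{toric singular locus} if the stars of the vertices cover $D$, and over each of them $\tD\to D$ is isomorphic to the corresponding map for $X_{d+1}$. The components of $X$ need not be toric. For a surface this is the graph-like condition, provided that the components of $X$ are smooth or that $\operatorname{char}k\neq2$.

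At a vertex $v$, the leading form of a local equation of $X$ defines an injection
\begin{equation}
  \tau_{v}:L_{v}^{\vee}\to\Sym^{d+1}T^{*}_{v}D.
\end{equation}
In the toric case, fix an isomorphism with the model over each $D_{v}$. There is a unique generator $u_{v}$ of $L|_{D_{v}}$ with $\tau_{v}(u_{v}^{\vee})=x_{1}\cdots x_{d+1}$ (Lemma \ref{lem:chart}). This identifies $(\tD\to D,L)$ over $D_{v}$ with the same data for $X_{d+1}$. We call the identification a \emph{chart}. Each stratum $\sigma$ receives a chart modeled on $X_{r(\sigma)}$, by restricting from some vertex $v\leq\sigma$ and renumbering the coordinates.

\begin{theorem}
  \label{thm:toric}
  Let $X$ be a normal crossings variety of dimension $d\geq 2$ with toric singular locus. There is a diagram $F:J(X)\to\DGCat$ such that
  \begin{equation}
    \Dsing(X)\simeq\holim F
  \end{equation}
  and
  \begin{enumerate}
  \item $F(\sigma)=\MF(Y_{r(\sigma)},W_{r(\sigma)})$ for each stratum $\sigma$;
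  \item for $\sigma\leq\rho$, some monomial map $Y_{r(\rho)}\to Y_{r(\sigma)}$ induces the change of charts on $(\tD\to D,L)$, and $F(\sigma)\to F(\rho)$ is isomorphic to pullback along any such map.
  \end{enumerate}
\end{theorem}

For $d=2$ this gives the theorem of Pascaleff and Sibilla over $k$. It also fixes the continuous parameters whose normalization is left open in \cite[Section 4.4]{PS22}; see Corollary \ref{cor:graph}. For $d\geq3$ a diagram also includes homotopies between composite functors. By Theorem \ref{thm:main}, the whole diagram is determined up to equivalence by $D$ and $d\tD$. We do not give a formula for these homotopies, and we do not know whether they can be taken to be trivial when the singular locus is toric.

\subsection{Surfaces with arbitrary singular locus}
On a surface, only part of the information in $2\tD$ is needed. In the next statement the double curves may have any genus and any number of triple points, and the branches of $X$ may have monodromy along them.

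\begin{theorem}
  \label{thm:surfaces}
  Let $X$ and $X'$ be normal crossings surfaces. Suppose there is an isomorphism $(\tD\to D,L)\cong(\tD'\to D',L')$ that preserves $\tau_{v}$ at every triple point $v$. Then $\Dsing(X)\simeq\Dsing(X')$.
\end{theorem}

An isomorphism of order $2$ identifies the line bundles $L$ in the examples of Theorem \ref{thm:main}(2), and these examples have no triple points. So the analog of Theorem \ref{thm:surfaces} fails in every dimension $d\geq3$.

\subsection{Techniques: kernels, the conductor, and homotopy dimension}
The closest precedent for Theorem \ref{thm:main} is Teleman's work \cite{Tel20} on Morse--Bott functions, which was prompted by an example of Pomerleano and Preygel. He describes their matrix factorizations as a deformation of a twisted $2$-periodic derived category of the critical locus. In a model case he observes that only a finite neighborhood, of order bounded by the dimension, enters the answer. That setting has an ambient variety, a global function and a smooth critical locus. For critical loci with intersecting components, recent computations such as \cite{San26} keep the whole formal neighborhood. A related gluing problem, for the Darboux charts of a $(-1)$-shifted symplectic stack, is studied by Hennion, Holstein and Robalo \cite{HHR}.

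We proceed as follows. An isomorphism of order $d$ extends locally to formal isomorphisms. These need not agree on overlaps, so we glue their graphs, viewed as objects of the singularity category of a product. The conductor annihilates these objects. As a result, giving up one order of the isomorphism kills one homotopy group of the space of choices. After $d-1=\dim D$ steps no obstruction remains. Trading precision for the vanishing of obstructions is a classical idea, used for instance in Elkik's approximation theorems \cite{Elk73}.

Section \ref{sec:background} contains background, and Section \ref{sec:kernels} sets up the kernels. Theorem \ref{thm:main}(1) is proved in Section \ref{sec:finite}. In Section \ref{sec:functors} we determine the gluing functors and prove Theorems \ref{thm:toric} and \ref{thm:surfaces}. Section \ref{sec:optimal} proves Theorem \ref{thm:main}(2) by computing Hochschild homology.

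\section{Normal crossings varieties and singularity categories}
\label{sec:background}

We regard DG categories as stable $\infty$-categories. Unadorned tensor products of rings are over $k$, and $\MF$ is always idempotent completed.

\subsection{The conductor}
In the local model $W=x_{1}\cdots x_{r}=0$, put $f_{i}=W/x_{i}$. The ideal of $D$ is $I=(f_{1},\dots,f_{r})$, and $f_{i}$ is the only one of these generators that is nonzero on the component $\{x_{i}=0\}$. We write $I$ for the ideal of $D$ in any of the rings that occur.

The model shows the following. If $V=\Spec A\subset X$ is an affine open set with normalization $\tA$, then $I$ is also the ideal of $\tD$ in $\tA$, and
\begin{equation}
  \label{eq:conductor}
  A=\tA\times_{\tA/I}A/I.
\end{equation}
The same holds modulo $I^{m}$ and after $I$-adic completion. In particular, an isomorphism of order $m$ induces $\cO_{X}/I^{m}\cong\cO_{X'}/I^{m}$.

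Call $V$ \emph{small} if $I=f\tA$ for some $f\in I$. Small open sets form a basis, since $I$ is an invertible ideal of $\tA$ and $\tA$ is finite over $A$. On a small open set,
\begin{equation}
  \label{eq:principal}
  f:I^{j-1}\to I^{j}\ \text{ is an isomorphism for } j\geq2.
\end{equation}

In the model, $L^{\vee}$ is generated by the conormal class $[W]$. The bundle $L$ can be computed from continuous differentials on the completion, so it is functorial for formal isomorphisms. An automorphism with $x_{i}\mapsto\lambda_{i}x_{i}$ for $i\leq r$ multiplies $[W]$ by $\lambda_{1}\cdots\lambda_{r}$.

For an affine open set $U\subset D$, let $R_{U}$ and $\tR_{U}$ be the rings of functions over $U$ on the formal completions of $X$ and $\tX$. Primes denote the corresponding objects for $X'$.

\begin{lemma}
  \label{lem:lift}
  An isomorphism of order $m\geq2$ extends to an isomorphism $R_{U}\cong R'_{U}$ for every affine open $U\subset D$.
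\end{lemma}
\begin{proof}
  Since $\tX$ is smooth, the given isomorphism lifts to a continuous map $\tR_{U}\to\tR'_{U}$. It is an isomorphism modulo $I$ and on the invertible module $I/I^{2}$. Hence it is an isomorphism on associated graded rings, and so an isomorphism. Now use \eqref{eq:conductor}.
\end{proof}

\subsection{The sheaf of singularity categories}
The assignment $V\mapsto\Dsing(V)$ is a Zariski sheaf on $X$. This is \cite[Theorem 3.1]{PS22} for the ind-completions, and an object is compact exactly when its restrictions to a finite open cover are compact.

\begin{lemma}[Orlov]
  \label{lem:orlov}
  This sheaf is the pushforward of a sheaf $\cS_{X}$ on $D$. For affine open $U\subset D$ there is a natural equivalence $\cS_{X}(U)\simeq\Dsing(R_{U})$.
\end{lemma}
\begin{proof}
  Let $Z$ be a separated Noetherian scheme that is regular outside a closed subset $U$. By \cite{Orl11}, the functor $\Coh_{U}(Z)/\Perf_{U}(Z)\to\Dsg(Z)$ is an equivalence up to summands, and its source depends only on the completion of $Z$ along $U$.

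  Orlov assumes that $Z$ has enough vector bundles, but \cite{TT90} makes this unnecessary. The functor is fully faithful because a complex supported on $U$ is a filtered colimit of perfect complexes supported on $U$. It is dense because perfect complexes on $Z\setminus U$ extend to $Z$ up to summands.

  Apply this to the open subsets of $X$ and to $\Spec R_{U}$. The latter is regular outside $U$, as one sees from its complete local rings at closed points.
\end{proof}

\subsection{Koszul matrix factorizations}
\label{sec:koszul}
Let $Q$ be a regular ring of finite dimension and $w\in Q$ a nonzerodivisor. Matrix factorizations of $w$ model $\Dsg(Q/w)$ \cite{Eis80,Orl04}. If $w=\sum a_{i}b_{i}$, let $\{a;b\}$ be the exterior algebra on generators $e_{i}$ with the odd operator $\sum(a_{i}\iota_{i}+b_{i}e_{i}\wedge)$, where $\iota_{i}$ is contraction. We use three standard facts.
\begin{enumerate}
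\item If $a$ is a regular sequence, then $\{a;b\}$ corresponds to the module $Q/(a)$ \cite[Section 7]{Eis80}, \cite[Corollary 2.7]{Dyc11}.
\item Multiplication by $b_{i}$ is null-homotopic, with homotopy $\iota_{i}$.
\item If $\pi$ is an alternating matrix, then $\{a;b\}\cong\{a-\pi b;b\}$. One conjugates by the operators $1\pm\pi_{il}\iota_{i}\iota_{l}$; compare \cite{KR08}.
\end{enumerate}
For $W(x)-W(y)$ we always take
\begin{equation}
  \label{eq:ab}
  a_{i}=x_{i}-y_{i},\qquad b_{i}=y_{1}\cdots y_{i-1}x_{i+1}\cdots x_{r}\quad(i\leq r),\qquad b_{i}=0\quad(i>r).
\end{equation}

\section{Kernels and their reductions}
\label{sec:kernels}

\subsection{Categories of kernels}
Let $A$ be a finitely generated $k$-algebra, $T$ a Noetherian $k$-algebra, and $B=A\otimes T$. Define
\begin{equation}
  \sK(A,T)\subset\Dsg(B)
\end{equation}
to be the full subcategory of complexes of finite Tor-dimension over $T$. Derived base change makes it functorial for flat maps in $A$ and arbitrary maps in $T$. A homomorphism $\phi:A\to T$ has a \emph{graph} $\Gamma_{\phi}\in\sK(A,T)$, namely the $B$-module $T$.

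Fix complexes $N_{1},N_{2}$ representing objects of $\sK(A,T)$. For a $T$-module $M$, set
\begin{equation}
  \label{eq:E}
  \sE(M)=\cone\left(\RHom_{B}(N_{1},A\otimes M)\otimes_{B}^{L}N_{2}\to\RHom_{B}(N_{1},M\otimes^{L}_{T}N_{2})\right).
\end{equation}
The functor $\sE$ takes short exact sequences to exact triangles.

\begin{lemma}
  \label{lem:E}
  \begin{enumerate}
  \item For an ideal $J\subset T$, the complex of morphisms between the reductions of $N_{1}$ and $N_{2}$ in $\sK(A,T/J)$ is $\sE(T/J)$, naturally in $J$.
  \item If $f\in T$ annihilates the identity of $N_{1}$ in $\sK(A,T)$, then $f:M\to M$ induces zero on the cohomology of $\sE(M)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The morphism complex in $\Dsg(B)$ is the colimit of $\RHom(N_{1},\cone(P\to N_{2}))$ over perfect complexes $P$ mapping to $N_{2}$. We have $\RHom(N_{1},P)=\RHom(N_{1},B)\otimes^{L}P$, and the colimit of the $P$ is $N_{2}$. This proves (1) for $J=0$. In general, apply this formula over $B/JB$ and use the adjunction between extension and restriction of scalars.

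  For (2), the map in question is also induced by $f:N_{1}\to N_{1}$. That map factors through a perfect complex, and \eqref{eq:E} vanishes when $N_{1}$ is perfect.
\end{proof}

The formula also shows that morphisms in $\Dsg(B)$ commute with flat base change in $B$.

\begin{lemma}
  \label{lem:annihilate}
  Let $\Spec A$ be a normal crossings variety and $\phi:A\to T$ a homomorphism. Then $\phi(I)$ annihilates the identity of $\Gamma_{\phi}$.
\end{lemma}
\begin{proof}
  By base change we may assume $\phi=\id_{A}$. If $A\to A_{1}$ is \'etale, then $A_{1}$ is a direct factor of $A_{1}\otimes_{A}A_{1}$, so flat base change gives $\End(\Gamma_{\id_{A_{1}}})=\End(\Gamma_{\id_{A}})\otimes_{A}A_{1}$. We may therefore take $A=k[x_{1},\dots,x_{d+1}]/(W)$.

  Now $\Gamma_{\id}$ is the derived restriction to the divisor $W(y)=0$ of the diagonal in $\Dsg(k[x,y]/(W(x)-W(y)))$. The latter object is $\{a;b\}$ with $a,b$ as in \eqref{eq:ab}. It is annihilated by $b_{i}$, which acts on the diagonal as $f_{i}$.
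\end{proof}

\subsection{The sheaf of graphs}
Fix normal crossings varieties $X$ and $X'$ and an isomorphism $D\cong D'$. For an affine open set $V=\Spec A\subset X$, write $R'=R'_{V\cap D}$. A \emph{formal isomorphism over $V$} is a homomorphism $\phi:A\to R'$ that induces an isomorphism $\widehat{A}\to R'$ and the given isomorphism modulo $I$.

Let $\cG(V)$ be the $\infty$-groupoid of those objects of $\sK(A,R')$ that are isomorphic to the graph of a formal isomorphism. This is a presheaf of spaces on the affine open sets of $X$. For any such presheaf, a superscript $+$ denotes the result of sheafifying and restricting to $D$. This operation preserves stalks at points of $D$.

\begin{proposition}
  \label{prop:act}
  There is a map from $\cG^{+}$ to the sheaf of equivalences $\cS_{X}\to\cS_{X'}$ that sends $\Gamma_{\phi}$ to pullback along $\phi$. In particular, a global section of $\cG^{+}$ gives an equivalence $\cS_{X}\simeq\cS_{X'}$.
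\end{proposition}
\begin{proof}
  Let $\mathsf{Q}(R')$ be the quotient of the bounded derived category of all $R'$-modules by the complexes of finite Tor-dimension. If $M$ is a coherent complex and $P$ has finite Tor-dimension, then $\RHom(M,P)=\RHom(M,R')\otimes^{L}P$. So every map $M\to P$ factors through a perfect complex, and $\Dsg(R')\to\mathsf{Q}(R')$ is fully faithful.

  Consider the pairing $(M,N)\mapsto M\otimes_{A}^{L}N$, where $M\in\Coh(A)$, and $N\in\Coh(A\otimes R')$ has finite Tor-dimension over both $A$ and $R'$. The result is bounded, and it has finite Tor-dimension over $R'$ if $M$ or $N$ is perfect. So the pairing descends to singularity categories, with values in $\mathsf{Q}(R')$. It commutes with shrinking $V$.

  A formal isomorphism $\phi$ is flat, so the pairing is defined on $\Gamma_{\phi}$. There it is pullback along $\phi$, which lands in the full subcategory $\Dsg(R')$. We obtain a map of presheaves $\cG(V)\times\Dsg(A)\to\Dsg(R')$. After idempotent completion each point of $\cG(V)$ acts by an equivalence, by Lemma \ref{lem:orlov}. The affine open sets form a basis closed under intersection, so sheafifying gives the required map.
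\end{proof}

\begin{lemma}
  \label{lem:conservative}
  A morphism in $\sK(A,R')$ between objects of $\cG(V)$ is an isomorphism if its reduction modulo $I$ is an isomorphism.
\end{lemma}
\begin{proof}
  Let $N$ be the cone, and let $\mathfrak{q}$ be a maximal ideal of $A\otimes R'$. If $\mathfrak{q}$ contains $A\otimes I$, the derived fiber of $N$ at $\mathfrak{q}$ is bounded by hypothesis, so $N_{\mathfrak{q}}$ is perfect. Otherwise both graphs vanish at $\mathfrak{q}$, because every maximal ideal of $R'$ contains $I$. Again $N_{\mathfrak{q}}$ is perfect. Hence $N$ is perfect.
\end{proof}

\section{Reconstruction from a finite neighborhood}
\label{sec:finite}

\subsection{A criterion for global sections}
A sheaf of spaces is \emph{$n$-connective} if its stalks are nonempty and have trivial $\pi_{i}$ for $i<n$. On a Noetherian scheme of dimension at most $c$, every $c$-connective Zariski sheaf has a global section \cite[Corollary 7.2.4.17]{Lur09}, \cite[Theorem 3.12]{CM21}.

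Call a map of spaces \emph{trivial on homotopy} if it is constant on $\pi_{0}$ and trivial on $\pi_{n}$ for all $n\geq1$ and all base points.

\begin{lemma}
  \label{lem:ghost}
  Let $\cE_{0}\to\cE_{1}\to\cdots\to\cE_{c}$ be maps of sheaves of spaces on a Noetherian scheme of dimension at most $c$. Suppose that the stalks of $\cE_{0}$ are nonempty and that each map is trivial on homotopy at every stalk. Then $\cE_{c}$ has a global section.
\end{lemma}
\begin{proof}
  We construct an $n$-connective sheaf $\cC_{n}$ with a map to $\cE_{n}$, starting from $\cC_{0}=\cE_{0}$. Factor $\cC_{n}\to\cE_{n+1}$ as an $n$-connective map followed by an $(n-1)$-truncated map \cite[Example 5.2.8.16]{Lur09}:
  \begin{equation}
    \cC_{n}\to\cC_{n+1}\to\cE_{n+1}.
  \end{equation}
  On stalks, the first map is surjective on $\pi_{i}$ for $i\leq n$, and the second is injective on $\pi_{n}$. The composite is trivial on $\pi_{n}$, so $\cC_{n+1}$ is $(n+1)$-connective. Finally, $\cC_{c}$ has a global section.
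\end{proof}

\subsection{Spaces of lifts}
Suppose given an isomorphism of order $d$. For $1\leq j\leq d$ it provides homomorphisms $\gamma_{j}:A\to R'/I^{j}$. Their graphs are ordinary modules, compatible with derived base change as $V$ shrinks and $j$ decreases. Let $\cF_{j}(V)$ be the homotopy fiber over $\Gamma_{\gamma_{j}}$ of the reduction map
\begin{equation}
  \cG(V)\to\sK(A,R'/I^{j})^{\simeq},
\end{equation}
where the target is the underlying $\infty$-groupoid. Thus a point of $\cF_{j}(V)$ is an object $N\in\cG(V)$ with an isomorphism $\alpha$ from its reduction to $\Gamma_{\gamma_{j}}$. We have maps of presheaves
\begin{equation}
  \cF_{d}\to\cF_{d-1}\to\cdots\to\cF_{1}\to\cG.
\end{equation}

\begin{proposition}
  \label{prop:trivial}
  If $V$ is small and $2\leq j\leq d$, then $\cF_{j}(V)\to\cF_{j-1}(V)$ is trivial on homotopy.
\end{proposition}
\begin{proof}
  Take two points $(N_{1},\alpha_{1})$ and $(N_{2},\alpha_{2})$ of $\cF_{j}(V)$, and form the functor $\sE$ for $N_{1},N_{2}$. A path between the points is a lift of $\alpha=\alpha_{2}^{-1}\alpha_{1}$ to an isomorphism $N_{1}\to N_{2}$. By Lemma \ref{lem:conservative}, any lift to a morphism is an isomorphism. By Lemma \ref{lem:E}(1), lifts are governed by the triangle
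  \begin{equation}
    \sE(I^{j})\to\sE(R')\to\sE(R'/I^{j}).
  \end{equation}
  So a path exists exactly when the boundary of $\alpha$ in $H^{1}\sE(I^{j})$ vanishes. If the two points coincide, the triangle gives a bijection of pointed sets $\pi_{n}\cF_{j}(V)\cong H^{1-n}\sE(I^{j})$ for $n\geq1$. Both descriptions are natural in $j$.

  It therefore suffices to show that the inclusion $I^{j}\to I^{j-1}$ induces zero on the cohomology of $\sE$. By \eqref{eq:principal}, transported along a formal isomorphism, there is an element $f$ of $I\subset R'$ such that $f:I^{j-1}\to I^{j}$ is an isomorphism. Its composite with the inclusion is multiplication by $f$ on $I^{j-1}$. This induces zero by Lemmas \ref{lem:annihilate} and \ref{lem:E}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
  The stalks of $\cF_{d}^{+}$ are nonempty by Lemma \ref{lem:lift}. By Proposition \ref{prop:trivial}, each of the $d-1$ maps in $\cF^{+}_{d}\to\cdots\to\cF^{+}_{1}$ is trivial on homotopy at every stalk. Since $\dim D\leq d-1$, Lemma \ref{lem:ghost} gives a global section of $\cF_{1}^{+}$, and hence of $\cG^{+}$. Apply Proposition \ref{prop:act}.
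\end{proof}

\section{The gluing functors}
\label{sec:functors}

\subsection{Automorphisms of the local models}
We first show that the functor induced by a formal automorphism depends only on its action on $\tD$ and $L$. The following property of the $f_{i}$ is a familiar one for ideals of linear type. We include a direct proof.

\begin{lemma}
  \label{lem:syzygy}
  In a ring flat over $k[x_{1},\dots,x_{r}]$, suppose that $\sum_{i=1}^{r}g_{i}f_{i}=0$ with all $g_{i}\in I$. Then $g_{i}=\sum_{l}\pi_{il}f_{l}$ for an alternating matrix $\pi$.
\end{lemma}
\begin{proof}
  By flatness we may work in the polynomial ring. By multihomogeneity we may assume $g_{i}=c_{i}x_{i}x^{\alpha}$, where $c=(c_{i})\in k^{r}$ is nonzero and $\sum c_{i}=0$.

  If some $f_{j}$ divides $x^{\alpha}$, write $c=\sum_{i\neq j}c_{i}(e_{i}-e_{j})$. Otherwise $x^{\alpha}$ omits at least two variables. The conditions $g_{i}\in I$ then force it to omit exactly two, say $x_{i}$ and $x_{j}$, and force $c$ to be a multiple of $e_{i}-e_{j}$. In both cases $W/(x_{i}x_{j})$ divides $x^{\alpha}$ for each $e_{i}-e_{j}$ that occurs. The corresponding relation is then a multiple of $f_{j}f_{i}-f_{i}f_{j}=0$.
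\end{proof}

\begin{proposition}
  \label{prop:local}
  Let $P$ be \'etale over $k[x_{1},\dots,x_{d+1}]$, let $A=P/(W)$, and let $R$ be its $I$-adic completion. Let $\psi$ be an automorphism of $R$ that induces the identity on $\tD$ and on $L$. Then $\Gamma_{\psi}\cong\Gamma_{\id}$ in $\sK(A,R)$. In particular, the autoequivalence of $\Dsing(R)$ induced by $\psi$ is isomorphic to the identity.
\end{proposition}
\begin{proof}
  The last assertion follows from the first by Proposition \ref{prop:act}.

  \emph{Lifting $\psi$.} The automorphism $\psi$ fixes the idempotents of the normalization of $R$, so it preserves each ideal $(x_{i})$ with $i\leq r$. The annihilator of $x_{i}$ is $(f_{i})$. Hence $\psi(x_{i})=\lambda_{i}x_{i}$ for a unit $\lambda_{i}$ of the $I$-adic completion $\widehat{P}$, and we are free to multiply $\lambda_{i}$ by an element of $1+f_{i}\widehat{P}$. These subgroups generate $1+I$. Since $\psi$ acts trivially on $L$, we have $\prod\lambda_{i}\in1+I$, so we can arrange that $\prod\lambda_{i}=1$. Lift $\psi(x_{i})$ arbitrarily for $i>r$. By \'etaleness we obtain a lift $\Psi:P\to\widehat{P}$ of $\psi$ with $\Psi\equiv\id$ modulo $I$ and $\Psi(W)=W$.

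  \emph{Reduction to matrix factorizations.} Let $\mathfrak{d}$ be the kernel of $P\otimes\widehat{P}\to P/I$, and let $Q$ be the localization of $P\otimes\widehat{P}$ at $1+\mathfrak{d}$. This is a regular ring whose closed points are the closed points of $D$. Write $x_{i}$ and $y_{i}$ for the coordinates on the two factors.

  The set $1+\mathfrak{d}$ acts invertibly on $\Gamma_{\psi}$ and $\Gamma_{\id}$, so localizing does not change the morphisms between them. They are the derived restrictions to $W(y)=0$ of the graphs of $\Psi$ and of the completion map $P\to\widehat{P}$. It thus suffices to show that the latter two graphs are isomorphic in $\Dsg(Q/(W(x)-W(y)))$. The graph of the completion map is $\{a;b\}$, with $a,b$ as in \eqref{eq:ab}.

  Let $\mathfrak{g}\subset Q$ be the ideal of the graph of $\Psi$, and denote reduction to $Q/\mathfrak{g}=\widehat{P}$ by a bar. We have
  \begin{equation}
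    \bar{a}_{i}\in I,\qquad\bar{b}_{i}=\lambda_{i+1}\cdots\lambda_{r}f_{i}\quad(i\leq r),\qquad\textstyle\sum\bar{a}_{i}\bar{b}_{i}=0.
  \end{equation}
  There is an alternating matrix $\pi$ over $\widehat{P}$ with $\bar{a}=\pi\bar{b}$. Lemma \ref{lem:syzygy}, after rescaling by units, supplies the block with both indices at most $r$. The rows with $i>r$ exist because the $\bar{b}_{l}$ generate $I$, and the corresponding columns have no effect because $b_{i}=0$.

  Put $a'=a-\pi b$, viewing $\pi$ as a function on the second factor. Then $a'_{i}\in\mathfrak{g}$ and $\{a;b\}\cong\{a';b\}$. It remains to show that $a'$ is a regular sequence generating $\mathfrak{g}$. Since $\mathfrak{g}$ defines a section of an essentially smooth morphism, it is enough to show that
  \begin{equation}
    \frac{\partial a'}{\partial x}=1-\pi\frac{\partial b}{\partial x}
  \end{equation}
  is invertible at each closed point $p\in D$.

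  \emph{The Jacobian.} If at least three of $x_{1},\dots,x_{r}$ vanish at $p$, then $\partial b/\partial x$ vanishes at $p$. Suppose that exactly two vanish, say $x_{i}$ and $x_{l}$ with $i<l$. The only nonzero entry of $\partial b/\partial x$ at $p$ is $\partial b_{i}/\partial x_{l}=c$, where $c=(W/x_{i}x_{l})(p)$. So the determinant is $1-c\,\pi_{li}(p)$.

  For $j\leq r$ different from $i$ and $l$ we have $\lambda_{j}(p)=1$, because $\Psi$ fixes $p$. The equation $\bar{a}_{l}=\sum_{j}\pi_{lj}\bar{b}_{j}$ modulo $\mathfrak{m}_{p}^{2}$ therefore reads
  \begin{equation}
    (\lambda_{l}(p)-1)\,y_{l}=\pi_{li}(p)\,\lambda_{l}(p)\,c\,y_{l}.
  \end{equation}
  Hence the determinant is $\lambda_{l}(p)^{-1}\neq0$.
\end{proof}

\subsection{The descent diagram for a toric singular locus}
A nonempty union of coordinate subspaces of an affine space has only constant units. It also has trivial Picard group, by Milnor patching and induction on the number of components.

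\begin{lemma}
  \label{lem:chart}
  Let $X$ have toric singular locus and let $v$ be a vertex. The chosen identification of $\tD\to D$ over $D_{v}$ with the model extends to an isomorphism of the completion of $X$ along $D_{v}$ with the completion $\widehat{X}_{d+1}$ of $X_{d+1}$ along its singular locus. Under any such extension, the generator of $L|_{D_{v}}$ dual to $[W_{d+1}]$ is the unique generator $u_{v}$ with $\tau_{v}(u_{v}^{\vee})=x_{1}\cdots x_{d+1}$.
\end{lemma}
\begin{proof}
  By \eqref{eq:conductor} we may treat one factor $\tR$ of $\tR_{D_{v}}$ at a time. After renumbering, $\tR/I=k[x_{1},\dots,x_{d}]/(x_{1}\cdots x_{d})$. The ring $\tR$ is regular, and its Picard group is trivial because it is complete. So the component $\{x_{l}=0\}$ of $\tD$ has an equation $y_{l}\in\tR$.

  Modulo $I$ we have $y_{l}=c\,x_{l}$, where $c$ is a unit on the union of the other components. Thus $c$ is a constant, which we may scale to be $1$. The map $x_{l}\mapsto y_{l}$ is then the given isomorphism modulo $I$, and it sends $x_{1}\cdots x_{d}$ to a generator of $I$. So it is an isomorphism of completions. The last assertion holds because the units on $D_{v}$ are constant.
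\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
  For a point $p$ of a stratum $\rho$, the poset $\{\sigma: p\in D_{\sigma}\}$ has greatest element $\rho$, so it is contractible. Equivalences of sheaves of spaces on $D$ are detected on stalks, since every open subset has finite homotopy dimension \cite[Corollary 7.2.1.12]{Lur09}. Hence $D$ is the homotopy colimit of the $D_{\sigma}$, and
  \begin{equation}
    \Dsing(X)\simeq\holim_{\sigma\in J(X)}\cS_{X}(D_{\sigma}).
  \end{equation}
  By Lemma \ref{lem:chart}, the chart of $\sigma$ is induced by a formal isomorphism with $\widehat{X}_{r(\sigma)}$. By Lemma \ref{lem:orlov}, this identifies $\cS_{X}(D_{\sigma})$ with $\MF(Y_{r(\sigma)},W_{r(\sigma)})$. This defines $F$.

  Let $\sigma\leq\rho$, and put $r=r(\sigma)$ and $s=r(\rho)$. The functor $F(\sigma)\to F(\rho)$ is pullback along an open immersion $\widehat{X}_{s}\to\widehat{X}_{r}$ onto the star of a stratum. Up to renumbering coordinates, this is the standard inclusion composed with an automorphism $\psi$ of $\widehat{X}_{s}$ that preserves each component. Thus $\psi(x_{i})=\lambda_{i}x_{i}$ with $\lambda_{i}$ a unit for $i\leq s$, and $\psi(x_{i})$ is a unit for $i>s$.

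  Every unit on the singular locus of $X_{s}$ is a scalar multiple of a Laurent monomial in $x_{s+1},\dots,x_{d+1}$. Replace each of the units above by the monomial to which it is congruent modulo $I$. The result is a monomial automorphism $\psi_{0}$ of $Y_{s}$; it is invertible because $\psi$ restricts to an automorphism of the closed stratum. By construction $\psi_{0}$ and $\psi$ agree on $\tD$ and on $L$. This gives a monomial map inducing the change of charts.

  The completion of any such monomial map differs from the true transition map by an automorphism of $\widehat{X}_{s}$ that is trivial on $\tD$ and $L$. By Proposition \ref{prop:local}, the two maps induce isomorphic functors.
\end{proof}

Now let $d=2$. For a vertex $v$ on a double curve $C_{e}$, let $x_{v,e}$ be the coordinate along $C_{e}$ in the chart at $v$. For each such pair $(v,e)$, choose one of the two branches of $X$ along $C_{e}$. Restriction and Kn\"orrer periodicity give a $k[x_{v,e},u_{v}^{\pm1}]$-linear functor
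\begin{equation}
  \label{eq:knorrer}
  \MF(\bA^{3},xyz)\to\Perf(k[x_{v,e}^{\pm1},u_{v}^{\pm1}])
\end{equation}
that sends the structure sheaf of the chosen branch to the free module.

\begin{corollary}
  \label{cor:graph}
  For each curve $C_{e}$ joining two vertices $v$ and $v'$, define $\alpha_{e},\beta_{e}\in k^{\times}$ and $n_{e}=\deg L|_{C_{e}}$ by the following identities of rational functions and rational sections of $L$ on $C_{e}$:
  \begin{equation}
    x_{v',e}=\alpha_{e}x_{v,e}^{-1},\qquad u_{v'}=\beta_{e}x_{v,e}^{n_{e}}u_{v}.
  \end{equation}
  Then $\Dsing(X)$ is obtained by gluing the functors \eqref{eq:knorrer} along the ring isomorphisms given by the same formulas. A shift is inserted exactly when the branches chosen at $v$ and $v'$ differ.
\end{corollary}
\begin{proof}
  The monomial transition map makes these substitutions and matches the branches of $X$. Over the open double curve, the matrix factorizations of the two branches are shifts of each other. The poset $J(X)$ has no composable nonidentity arrows, so the isomorphism classes of the functors determine the diagram.
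\end{proof}

\subsection{Arbitrary normal crossings surfaces}

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
  Call a formal isomorphism \emph{admissible} if it induces the given isomorphism of $(\tD\to D,L)$. We show that near each closed point $p\in D$ admissible isomorphisms exist, and that any two have isomorphic graphs. Their graphs then span a $1$-connective subsheaf of $\cG^{+}$. It has a global section because $\dim D\leq1$, and Proposition \ref{prop:act} finishes the proof.

  \emph{Uniqueness.} Let $\phi$ and $\psi$ be admissible. They differ by an automorphism of $\widehat{A}$ that is trivial on $\tD$ and $L$. This automorphism lifts to the completion of an \'etale neighborhood of $p$ of the form $\Spec P/(W)$. By Proposition \ref{prop:local}, the graphs $\Gamma_{\phi}$ and $\Gamma_{\psi}$ become isomorphic over the complete local ring of $A\otimes R'$ at $(p,p)$.

  Since $A\otimes R'$ is Gorenstein, the morphism modules between the graphs are finitely generated. They commute with flat base change, and by Lemma \ref{lem:annihilate} they are $A/I$-modules. Approximate an isomorphism and its inverse modulo $\mathfrak{m}_{p}$ by morphisms defined near $p$. By Nakayama's lemma, both composites are invertible on a Zariski neighborhood of $p$.

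  \emph{Existence.} By smoothness, the given isomorphism $\tA/I\cong\tR'/I$ lifts to a map $\phi:\tA\to\tR'$. Let $\mu$ be the induced map on the conormal bundles $I/I^{2}$. By \eqref{eq:conductor}, $\phi$ gives a formal isomorphism when $\mu$ is invertible. At a node of $\tD$ the map $\phi$ is an isomorphism on tangent spaces, so $\mu$ is invertible there.

  Changing $\phi$ modulo $I^{2}$ by a derivation changes $\mu$ by an arbitrary homomorphism vanishing at the nodes, because the partial derivatives of a local equation of $\tD$ generate the ideal of the nodes. So, after shrinking around $p$, we may assume that $\mu$ is invertible. We may further multiply $\mu$ by any unit $g$ on $\tD$ that equals $1$ at the nodes.

  Let $\widetilde{C}\to C$ be the map between the normalizations of $\tD$ and $D$. It is an \'etale double cover; let $\iota$ be its involution. At a double point of $X$, the line $L^{\vee}$ is the tensor product of the two conormal lines. So replacing $\mu$ by $g\mu$ multiplies the induced isomorphism of $L^{\vee}$ by the norm $g\cdot\iota^{*}g$.

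  The given isomorphism of $L^{\vee}$ differs from the one induced by $\phi$ by a unit $\lambda$. If $p$ is a triple point then $\lambda(p)=1$, because both isomorphisms preserve $\tau_{p}$. By Tsen's theorem, $\lambda=g\cdot\iota^{*}g$ for a rational function $g$ on $\widetilde{C}$. For each point of $C$ over $p$, let $q$ and $\iota q$ be its preimages. By weak approximation, choose a rational function $h$ such that $gh$ has value $1$ at each $q$ and $h$ has value $1$ at each $\iota q$. Then $gh/\iota^{*}h$ has norm $\lambda$, value $1$ at each $q$, and value $\lambda(p)$ at each $\iota q$. Near the preimage of $p$ it is therefore a unit on $\tD$ equal to $1$ at the nodes. Modifying $\mu$ by this unit makes $\phi$ admissible.
\end{proof}

\section{Optimality of the order}
\label{sec:optimal}

In this section $k$ has characteristic zero. As in \cite{Tel20}, the effect comes from a product of Kodaira--Spencer classes of a smooth singular locus. We detect it in Hochschild homology over $k$, which is invariant under all $k$-linear equivalences, whether or not they are local on $D$.

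\subsection{Hochschild homology in large degrees}
Let $X$ be a normal crossings divisor in a smooth variety $Y$ of dimension $d+1$, cut out by a section $s$ of a line bundle $\cL$. Put $\bY=\Spec_{Y}\bigoplus_{l\in\Z}\cL^{l}$, and give $\cL^{l}$ weight $l$. Then $s$ is a function $w$ of weight one on $\bY$.

Define the \emph{level} of a homogeneous differential form on $\bY$ to be its degree minus its weight. The operator $dw\wedge$ preserves the level. Let $\sH^{i,e}$ be the part of level $e$ in the hypercohomology $H^{i}(\bY,(\Omega_{\bY}^{\bullet},dw\wedge))$.

\begin{lemma}
  \label{lem:hh}
  For $n\geq2d+3$ we have $\HH_{n}(\Dsing(X))\cong\bigoplus_{2e-i=n}\sH^{i,e}$.
\end{lemma}
\begin{proof}
  By \cite[Corollary B.5.1]{Pre11}, the Hochschild complex of $\Coh(X)$ is $\RHom_{X}(\Delta^{*}\Delta_{*}\cO_{X},\omega_{X}[d])$, where $\omega_{X}$ is the dualizing sheaf. So $\HH_{j}(\Coh(X))=0$ for $j>d$. Keller's localization sequence \cite{Kel99}, his comparison with the Hochschild homology of the scheme \cite{Kel98}, and the decomposition of \cite{BF08} give
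  \begin{equation}
    \HH_{n}(\Dsing(X))\cong\HH_{n-1}(\Perf(X))\cong\bigoplus_{q}H^{q-n+1}(X,\textstyle\bigwedge^{q}\bL_{X}),
  \end{equation}
  where $\bL_{X}=[\cL^{-1}|_{X}\to\Omega^{1}_{Y}|_{X}]$ is the cotangent complex.

  Let $K_{q}$ be the complex with $\Omega_{Y}^{p}\otimes\cL^{p-q}|_{X}$ in degree $p$ and differential $ds\wedge$. For $q\geq d+1$ we have $\bigwedge^{q}\bL_{X}=K_{q}[q]$, so the $q$-th summand is $H^{2q-n+1}(K_{q})$. For $q\leq d$ both groups vanish, since $2q-n+1<0$.

  Locally, trivialize $\cL$ by $u$ and write $w=uW$. Then $dw=u(dW+W\,du/u)$. So each level of $(\Omega^{\bullet}_{\bY},dw\wedge)$ is locally a shifted cone of multiplication by $W$ on $(\Omega_{Y}^{\bullet},dW\wedge)$. It follows that contraction with the Euler field $u\partial_{u}$, followed by restriction to $X$, is a quasi-isomorphism from the part of level $q+1$ to $K_{q}[-1]$. This map is globally defined. Thus the $q$-th summand is $\sH^{2q-n+2,\,q+1}$.
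\end{proof}

\subsection{A family of examples}
Put $m=d-2$. Let $B\subset\bA^{1}$ be an affine neighborhood of $0$, with coordinate $y$, that carries a family of elliptic curves with trivial Hodge bundle and nowhere vanishing Kodaira--Spencer map. Let $Z\to B$ be the $m$-th fiber power of this family, and let $Z_{0}$ be its fiber over $0$.

For a smooth surface $S$ containing a smooth projective curve $C$, define
\begin{equation}
  X(S)=(C\times Z)\cup(S\times Z_{0})\subset Y=S\times Z.
\end{equation}
This is a normal crossings variety of dimension $d$, with
\begin{equation}
  \label{eq:thickening}
  D=C\times Z_{0},\qquad j\tD=(C\times jZ_{0})\sqcup(jC\times Z_{0}).
\end{equation}
Let $\bS=\Spec_{S}\bigoplus_{l\in\Z}\cO_{S}(lC)$. The canonical section of $\cO_{S}(C)$ is a smooth morphism $g:\bS\to\bA^{1}$ of weight one. We have $\bY=\bS\times Z$ and $w=gy$.

By the K\"unneth formula, $\bigoplus_{b,p}H^{b}(Z,\Omega^{p}_{Z/B})=\cO(B)\otimes\Lambda$. Here $\Lambda$ is the exterior algebra on classes $\omega_{1},\dots,\omega_{m}\in H^{0}(\Omega^{1}_{Z/B})$ and $\eta_{1},\dots,\eta_{m}\in H^{1}(\cO_{Z})$. Let $\theta$ be the connecting map of the sequences
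\begin{equation}
  \label{eq:relative}
  0\to dy\wedge\Omega^{p-1}_{Z/B}\to\Omega_{Z}^{p}\to\Omega^{p}_{Z/B}\to0.
\end{equation}
We may normalize the $\eta_{i}$ so that $\theta$ is the derivation $\omega_{i}\mapsto\eta_{i}$, $\eta_{i}\mapsto0$. Decompose $\Lambda$ into Jordan blocks for $\theta$, with bihomogeneous generators $h$ and lengths $j(h)$. Since $\theta^{m}(\omega_{1}\cdots\omega_{m})=m!\,\eta_{1}\cdots\eta_{m}\neq0$, we may take $h_{0}=\omega_{1}\cdots\omega_{m}$ as one generator, and $j(h_{0})=m+1$.

\begin{lemma}
  \label{lem:blocks}
  For $X(S)$ there is an isomorphism, preserving cohomological degree and level,
  \begin{equation}
    \label{eq:blocks}
    \sH\cong\bigoplus_{h}\bigoplus_{p}H^{*}\bigl(\bS,\Omega^{p}_{\bS/\bA^{1}}/g^{j(h)}\bigr)\cdot dg\wedge h\wedge dy.
  \end{equation}
\end{lemma}
\begin{proof}
  Let $(\check{C},\delta)$ be the \v{C}ech complex of $\bigoplus_{p}\Omega_{Z}^{p}[-p]$ for a finite affine cover. Lift a basis of $\Lambda$ to cochains $\tilde{\xi}\in\check{C}$ that are cocycles modulo $dy$. By the definition of $\theta$, after adding multiples of $dy$ we have $\delta\tilde{\xi}=dy\wedge\widetilde{\theta\xi}$. This defines an $\Omega_{B}^{\bullet}$-linear chain map $(\Lambda\otimes\Omega_{B}^{\bullet},dy\wedge\theta)\to\check{C}$. It is a quasi-isomorphism by \eqref{eq:relative}.

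  Tensor with $\Omega_{\bS}^{\bullet}$ and add $dw\wedge$ to both differentials. The map remains a quasi-isomorphism, by the finite filtration by form degree. So $\sH$ is the hypercohomology on $\bS$ of
  \begin{equation}
    \bigl(\Omega_{\bS}^{\bullet}\otimes\Lambda\otimes\Omega_{B}^{\bullet},\ y\,dg+(g+\theta)\,dy\bigr).
  \end{equation}
  The operator $g+\theta$ is injective, because $g$ is a nonzerodivisor and $\theta$ is nilpotent. So the complex is quasi-isomorphic to the cokernel of this operator, which is
  \begin{equation}
    \bigoplus_{h}\bigl(\Omega_{\bS}^{\bullet}/g^{j(h)}\otimes\cO(B),\ y\,dg\bigr)\cdot h\wedge dy.
  \end{equation}
  Since $g$ is smooth, each summand is locally a sum of copies of the complex $y:\cO(B)\to\cO(B)$. The inclusion of $(dg\wedge\Omega_{\bS}^{\bullet})/g^{j(h)}\otimes1$, with zero differential, is therefore a quasi-isomorphism. Finally, $dg\wedge\Omega_{\bS}^{p}\cong\Omega^{p}_{\bS/\bA^{1}}$.
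\end{proof}

\subsection{Two surfaces}
Assume $m\geq1$, and put $N=2d$. Let $C$ be a smooth plane curve of degree $N+m+3$, and let $M=\cO_{C}(1)$, so that $\omega_{C}=M^{N+m}$. Let $S'=\Spec_{C}\bigoplus_{a\geq0}M^{a}$, which contains $C$ as the zero section.

\begin{lemma}
  \label{lem:surface}
  There is a smooth quasi-projective surface $S\supset C$ such that
  \begin{enumerate}
  \item the subschemes $(m+1)C$ of $S$ and $S'$ are isomorphic, by an isomorphism that is the identity on $C$;
  \item the restriction map $H^{0}(\cO_{S}(-NC)|_{(m+1)C})\to H^{0}(C,M^{N})$ is not surjective.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Cover $C$ by two affine open sets. Choose a cocycle $\kappa$ representing a nonzero class in $H^{1}(M^{m})=H^{0}(M^{N})^{\vee}$. Reglue the completion of $S'$ along $C$ over the overlap, using the automorphism of $\prod_{a}M^{a}$ that multiplies $M^{a}$ by $(1+\kappa)^{a}$. Call the resulting formal surface $\mathfrak{S}$.

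  The automorphism is the identity modulo $\prod_{a>m}M^{a}$, so $\mathfrak{S}$ satisfies (1). The obstruction to lifting $\sigma\in H^{0}(M^{N})$ in (2) is $\pm N\kappa\sigma\in H^{1}(\omega_{C})$. By Serre duality it is nonzero for some $\sigma$, so $\mathfrak{S}$ satisfies (2). Put $c=N+m+1$. Both properties depend only on the subscheme $2cC$ of $\mathfrak{S}$, so it remains to realize this subscheme in an algebraic surface.

  We have $H^{1}(M^{a})=0$ for $a\geq c$. So two sections of $M^{c}$ without common zeros lift to functions $t_{0},t_{1}$ on $\mathfrak{S}$ that generate the ideal of $cC$. They define a morphism from $\mathfrak{S}$ to the completion of $\mathrm{Bl}_{0}\bA^{2}$ along the exceptional curve. This morphism is finite because it is finite on $C$. It is flat because both formal surfaces are regular. By Grothendieck's existence theorem, it is the completion of a finite locally free cover of $\mathrm{Bl}_{0}\bA^{2}\times_{\bA^{2}}\Spec k[[t_{0},t_{1}]]$.

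  Isomorphism classes of such covers form a functor locally of finite presentation on $k[t_{0},t_{1}]$-algebras. By Artin approximation \cite[Theorem 1.12]{Art69}, there is a finite locally free cover $S$ of the blowup of an affine \'etale neighborhood of $0\in\bA^{2}$ that agrees with $\mathfrak{S}$ modulo $(t_{0},t_{1})^{2}$. The scheme $S$ has pure dimension two and has the same tangent spaces as $\mathfrak{S}$ along $C$. So it is smooth near $C$, and the ideal $(t_{0},t_{1})^{2}$ defines $2cC$ in both. Replace $S$ by a smooth neighborhood of $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
  First let $d\geq3$. Take $X=X(S)$ and $X'=X(S')$, with $S$ as in Lemma \ref{lem:surface}. By \eqref{eq:thickening}, they admit an isomorphism of order $m+1=d-1$.

  For both surfaces, the zero fiber of $g$ is $\bS_{0}=\Spec_{C}\bigoplus_{l}M^{-l}$. Filtering by powers of $g$ gives
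  \begin{equation}
    \label{eq:inequality}
    \dim H^{b}\bigl(\Omega^{p}_{\bS/\bA^{1}}/g^{j}\bigr)_{l}\leq\sum_{a=0}^{j-1}\dim H^{b}\bigl(\Omega^{p}_{\bS_{0}}\bigr)_{l-a}<\infty,
  \end{equation}
  where subscripts denote weight spaces. For $S'$ equality always holds, since $\bS'\cong\bS_{0}\times\bA^{1}$ compatibly with $g$ and the weights. For $S$ the inequality is strict when $b=p=0$, $j=m+1$ and $l=-N$, by Lemma \ref{lem:surface}(2).

  This weight space occurs in \eqref{eq:blocks} for $h=h_{0}$. It has cohomological degree $i=m+2$ and level $e=N+m+1$. Put $n=2e-i=2N+m$, which is at least $2d+3$. The sum in Lemma \ref{lem:hh} is finite, and we conclude that
  \begin{equation}
    \dim\HH_{n}(\Dsing(X))<\dim\HH_{n}(\Dsing(X'))<\infty.
  \end{equation}

  For $d=2$ we have $Z=B$ and $\Lambda=k$. Let $C$ be any smooth projective curve and $M$ an ample line bundle on it. Take $S=C\times\bA^{1}$ and $S'=\Spec_{C}\bigoplus_{a\geq0}M^{a}$. Then $X(S)$ and $X(S')$ admit an isomorphism of order $1$. By Lemmas \ref{lem:hh} and \ref{lem:blocks}, $\dim\HH_{n}(\Dsing(X(S)))$ is bounded as $n\to\infty$. For $X(S')$ it is unbounded, because $\HH_{2q}$ contains $H^{0}(C,M^{q})$ for all large $q$.
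\end{proof}

\begin{thebibliography}{HHR25}

\bibitem[Art69]{Art69}
M.~Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem[BF08]{BF08}
R.-O.~Buchweitz and H.~Flenner, \emph{The global decomposition theorem for Hochschild (co-)homology of singular spaces via the Atiyah--Chern character}, Adv. Math. \textbf{217} (2008), 243--281.

\bibitem[CM21]{CM21}
D.~Clausen and A.~Mathew, \emph{Hyperdescent and \'etale $K$-theory}, Invent. Math. \textbf{225} (2021), 981--1076.

\bibitem[Dyc11]{Dyc11}
T.~Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. \textbf{159} (2011), 223--274.

\bibitem[Eis80]{Eis80}
D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem[Elk73]{Elk73}
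R.~Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 553--603.

\bibitem[HHR25]{HHR}
B.~Hennion, J.~Holstein and M.~Robalo, \emph{Gluing invariants of Donaldson--Thomas type. Part II: Matrix factorizations}, preprint, 2025.

\bibitem[Kel98]{Kel98}
B.~Keller, \emph{On the cyclic homology of ringed spaces and schemes}, Doc. Math. \textbf{3} (1998), 231--259.

\bibitem[Kel99]{Kel99}
B.~Keller, \emph{On the cyclic homology of exact categories}, J. Pure Appl. Algebra \textbf{136} (1999), 1--56.

\bibitem[KR08]{KR08}
M.~Khovanov and L.~Rozansky, \emph{Matrix factorizations and link homology}, Fund. Math. \textbf{199} (2008), 1--91.

\bibitem[Lur09]{Lur09}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[Orl04]{Orl04}
D.~Orlov, \emph{Triangulated categories of singularities and D-branes in Landau--Ginzburg models}, Proc. Steklov Inst. Math. \textbf{246} (2004), 227--248.

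\bibitem[Orl11]{Orl11}
D.~Orlov, \emph{Formal completions and idempotent completions of triangulated categories of singularities}, Adv. Math. \textbf{226} (2011), 206--217.

\bibitem[PS21]{PS21}
J.~Pascaleff and N.~Sibilla, \emph{Fukaya categories of higher-genus surfaces and pants decompositions}, arXiv:2103.03366.

\bibitem[PS22]{PS22}
J.~Pascaleff and N.~Sibilla, \emph{Singularity categories of normal crossings surfaces, descent, and mirror symmetry}, arXiv:2208.03896.

\bibitem[Pre11]{Pre11}
A.~Preygel, \emph{Thom--Sebastiani \& duality for matrix factorizations}, arXiv:1101.5834.

\bibitem[San26]{San26}
V.~I.~Santos El Adji, \emph{Formal completions and decompositions of matrix factorization categories of Fano mirrors}, arXiv:2611.16030.

\bibitem[Tel20]{Tel20}
C.~Teleman, \emph{Matrix factorisation of Morse--Bott functions}, Duke Math. J. \textbf{169} (2020), 533--549; arXiv:1611.07057.

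\bibitem[TT90]{TT90}
R.~W.~Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift, Vol. III, Birkh\"auser, 1990, 247--435.

\end{thebibliography}

\end{document}
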